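\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}{Notation}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\B}{\mathcal{B}(\mathbb{C}^{d})}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Off}{\mathfrak{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lat}{\mathfrak{L}_{\mathrm{at}}}
\newcommand{\Lp}{\mathfrak{L}_{\mathrm{p}}}
\newcommand{\LR}{\mathfrak{L}_{\mathcal{R}}}
\newcommand{\BpR}{\mathfrak{B}_{\mathrm{p},\mathcal{R}}}
\newcommand{\rat}{\rho_{\mathrm{at}}}

\begin{document}

\title{A Short Proof of Relaxation to the Quasi-Stationary State of an Optically Pumped Impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the effective master equation of an $N$--level atom which is in contact with a thermal reservoir and is pumped by resonant monochromatic light. Bru, de Siqueira Pedra and Westrich proved that the populations of the atomic levels relax to the unique solution of a balance condition, up to an error $\mathcal{O}(|\lambda|^{2(1-\varepsilon)})$ in the atom--reservoir coupling $\lambda$. We give a self--contained proof which uses only linear differential equations for matrices. A minimum principle shows that the averaged dynamics contracts traceless matrices, and one explicit substitution shows that the error of averaging is driven by a small traceless source. No evolution semigroup, spectral perturbation theory or relaxation theorem is needed. The error improves to $\mathcal{O}(\lambda^{2})$, for every initial state.
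\end{abstract}

\section{Introduction}

An impurity in a crystal can be modeled as an $N$--level atom coupled, with strength $\lambda$, to a thermal reservoir. Monochromatic light of amplitude $\eta=\mathcal{O}(\lambda^{2})$, resonant with the transition between the lowest and the highest level, serves as an optical pump. The density matrix $\rho(t)$ of the atom then effectively obeys a master equation with a time--periodic Lindblad generator. This equation is the subject of the present paper, as it is of the work \cite{BPW} by Bru, de Siqueira Pedra and Westrich. Its derivation from the microscopic dynamics is a separate result, announced in \cite[Theorem 3.3]{BPW} and proven in \cite{BP}. We neither use nor reprove that derivation.

The main result of \cite{BPW}, Theorems 4.6--4.7 there, concerns the block--diagonal part $P_{\D}\rho(t)$, which carries the populations. It states that, for small $\lambda$, block--diagonal initial states and any $\varepsilon>0$,
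\begin{equation}\label{old}
\limsup_{t\to\infty}\|P_{\D}\rho(t)-\rho_{\infty}\|\leq C_{\varepsilon}|\lambda|^{2(1-\varepsilon)},
\end{equation}
where the quasi--stationary state $\rho_{\infty}$ is the only block--diagonal density matrix for which spontaneous and stimulated transitions balance. It comes with an approximation of $P_{\D}\rho(t)$ at all times by the solution of an integro--differential (pre--master) equation \cite[Corollary 4.5, Theorem 4.8]{BPW}. The proof lifts the equation to an evolution semigroup on an infinite dimensional space and returns to finite dimension through Riesz projections. It then compares two semigroups by means of Kato's perturbation theory, Spohn's relaxation theorem \cite{Spohn} and inverse Laplace transforms.

We prove all these statements without any of those tools. The analysis consists of Lemma \ref{contraction} and Theorem \ref{averaging}, each proven in about a dozen lines, and the rest is linear algebra. We obtain (\ref{old}) with $\varepsilon=0$, for all initial states and with an exponential bound on the transient.

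The ideas involved have a history. The substitution in Theorem \ref{averaging} is the first step of Krylov--Bogoliubov averaging, and it is classical that attraction can make averaging valid for all times \cite{SVM}. The closest quantum result is the integration--by--parts lemma of Burgarth, Facchi, Gramegna and Yuasa \cite{BFGY1,BFGY2}, which controls the rotating--wave approximation with bounds that grow with the length of the time interval. Szehr and Wolf \cite{SW} obtain perturbation bounds which are uniform in time from the decay of a semigroup on traceless matrices, and we use the same mechanism.

The conclusion of Lemma \ref{contraction} is known as well. Irreducible quantum Markov semigroups in finite dimension improve positivity \cite{FG}, and this yields contraction by Doeblin's argument, see for instance \cite{AS}. Wolff, Malz and Trivedi \cite{WMT} have recently characterized the dissipators which contract whatever Hamiltonian is added. Our proof of the lemma takes the kernel computation that Yoshida \cite[Lemma 2]{Yoshida} makes for stationary states and applies it to an arbitrary trajectory at a positive time. Relaxation, its uniformity in the pump strength, and existence and uniqueness of the stationary state all come from this one computation. A direct argument is also useful for another reason: Menczel and Brandner \cite[Corrigendum]{MB} have pointed out an invalid norm estimate in the original proof of Spohn's theorem, although the theorem itself is true.

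We know of no other published proof of (\ref{old}). One could be assembled from the general theorems of \cite{BFGY2} and \cite{WMT}, by restarting a finite--time estimate after each relaxation time. The proof below imports neither theorem and treats all times in a single formula.

Section \ref{model} defines the master equation and states the two assumptions of \cite{BPW}. Section \ref{dynamics} contains the proof. Section \ref{appendix} is an appendix, not used in Section \ref{dynamics}, which identifies our averaged generator with the operator of \cite{BPW} and extends the estimates to strong pumps.

\begin{notation}[Norms and constants]
The trace norm on $\B$ is $\|\cdot\|_{1}$, and the norm $\|\cdot\|$ of a linear map on $\B$ is the induced one. The trace norm dominates the matrix norms used in \cite{BPW}. The letter $C$ stands for finite constants which may depend on the model and on $\varkappa_{0}$ below, but never on $\lambda$, $\eta$, $t$ or the initial state.
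\end{notation}

\section{The reservoir--impurity--light source effective model}\label{model}

\subsection{The atom and the optical pump}

The atomic Hamiltonian on $\mathbb{C}^{d}$ is $H_{\mathrm{at}}=\sum_{k=1}^{N}E_{k}\Pi_{k}$, with $N\geq2$, eigenvalues $E_{1}<\dots<E_{N}$ and spectral projections $\Pi_{k}$ of any rank. The pump has frequency $\varpi:=E_{N}-E_{1}$ and is given by a matrix $h=\Pi_{N}h\Pi_{1}$. Let
\[
\Lat:=-i[H_{\mathrm{at}},\,\cdot\,],\qquad \Lp:=-i[h+h^{\ast},\,\cdot\,].
\]
The block--diagonal matrices, and the coherences between the two pumped levels, form the spaces
\[
\D:=\bigoplus_{k=1}^{N}\Pi_{k}\B\Pi_{k},\qquad
\Off:=\Pi_{1}\B\Pi_{N}\oplus\Pi_{N}\B\Pi_{1}.
\]
Their sum $\D\oplus\Off$ is the space $\tilde{\mathfrak{H}}_{0}^{(0,0)}$ of \cite{BPW}. We write $P_{\D}X:=\sum_{k}\Pi_{k}X\Pi_{k}$. Multiplication of blocks shows that
\begin{equation}\label{swap}
\Lp\D\subset\Off,\qquad \Lp\Off\subset\D .
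\end{equation}

\subsection{The reservoir and the master equation}\label{reservoir}

The reservoir, at inverse temperature $\beta\in(0,\infty)$, enters through self--adjoint matrices $Q_{1},\dots,Q_{m}$, a self--adjoint Lamb shift $H_{\mathrm{Lamb}}\in\D$, and rates $c_{j,k}^{(\ell)}\geq0$ with
\begin{equation}\label{rates}
c_{k,j}^{(\ell)}=\e^{-\beta(E_{k}-E_{j})}c_{j,k}^{(\ell)} .
\end{equation}
The formulas of \cite[Section 3.1]{BPW} for the rates and the Lamb shift will play no role. Let $\V$ be the finite family of jump operators $(c_{j,k}^{(\ell)})^{1/2}\,\Pi_{j}Q_{\ell}\Pi_{k}$, indexed by the triples $(j,k,\ell)$ with $c_{j,k}^{(\ell)}\neq0$. The reservoir Lindbladian is
\[
\LR X:=\Delta X+X\Delta^{\ast}+\sum_{V\in\V}VXV^{\ast},\qquad
\Delta:=-iH_{\mathrm{Lamb}}-\frac12\sum_{V\in\V}V^{\ast}V\in\D .
\]
Each map $X\mapsto VXV^{\ast}$ has its range in $\D$ and vanishes on the off--diagonal blocks $\Pi_{j}\B\Pi_{k}$, $j\neq k$. So $\LR$ preserves $\D$ and each of these blocks. On each of these spaces $\Lat$ is a scalar. Therefore
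\begin{equation}\label{blocks}
\LR\D\subset\D,\qquad \LR\Off\subset\Off,\qquad [\LR,\Lat]=0 .
\end{equation}

Given a density matrix $\rat$, the effective atomic master equation is
\begin{equation}\label{master}
\dot\rho(t)=\mathfrak{L}_{t}\rho(t),\quad \rho(0)=\rat,\qquad
\mathfrak{L}_{t}:=\Lat+\eta\cos(\varpi t)\Lp+\lambda^{2}\LR .
\end{equation}

Any equation $\dot X=-i[K(t),X]+\lambda^{2}\LR X$, with $K$ continuous and self--adjoint, maps density matrices to density matrices forward in time. Indeed, its right--hand side is traceless. Moreover, if $\dot W=(\lambda^{2}\Delta-iK)W$, $W(0)=\mathbf{1}$ and $X=WYW^{\ast}$, then
\[
\dot Y=\lambda^{2}\sum_{V\in\V}(W^{-1}VW)\,Y\,(W^{-1}VW)^{\ast},
\]
and every term of the Dyson series for $Y$ is positive when $Y(0)\geq0$. Note also that a positive trace--preserving map, such as this evolution or $P_{\D}$, does not increase the trace norm of a self--adjoint matrix. This is seen by splitting the matrix into its positive and negative parts.

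\subsection{Moderate pumping and irreducibility}

The following are the two standing hypotheses of \cite{BPW}. They are in force throughout Section \ref{dynamics}.

\begin{assumption}[Moderate pump]\label{moderate}
The couplings are real, $\lambda\neq0$, and $\varkappa:=\eta/\lambda^{2}$ lies in a fixed bounded interval $[-\varkappa_{0},\varkappa_{0}]$.
\end{assumption}

\begin{assumption}[Irreducibility]\label{irreducible}
The bicommutant $\V''$ equals $\B$.
\end{assumption}

We use Assumption \ref{irreducible} only through its consequence that
\begin{equation}\label{nosubspace}
\text{only $\{0\}$ and $\mathbb{C}^{d}$ are subspaces invariant under all $V^{\ast}$, $V\in\V$.}
\end{equation}
Indeed, by (\ref{rates}), each member of $\V$ is a multiple of the adjoint of a member of $\V$. Such a subspace is thus invariant under every $V$ as well. Its orthogonal projection belongs to $\V'$, hence commutes with $\V''=\B$, and is $0$ or $\mathbf{1}$.

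\section{Relaxation of the atomic populations}\label{dynamics}

\subsection{Methodology}

We compare (\ref{master}), in the frame rotating with the free atom, to the semigroup generated by
\[
\Lambda:=\lambda^{2}\LR+\frac{\eta}{2}\Lp .
\]
This semigroup damps traceless matrices within a time of order $\lambda^{-2}$. After a correction of order $\lambda^{2}$, the true solution obeys $\dot X=\Lambda X$ up to a \emph{traceless} source of order $\lambda^{4}$. The accumulated error is then of order $\lambda^{4}\cdot\lambda^{-2}$ at all times.

\subsection{Loss of memory in the averaged dynamics}

\begin{lemma}[Contraction of traceless matrices]\label{contraction}
There is $\delta\in(0,1)$, independent of $\lambda$ and $\eta$, such that, for all traceless self--adjoint $X$ and all $t\geq0$,
\[
\|\e^{t\Lambda}X\|_{1}\leq(1-\delta)^{\lfloor\lambda^{2}t\rfloor}\|X\|_{1}.
\]
\end{lemma}

\begin{proof}
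Let $L:=\lambda^{-2}\Lambda=\LR+\frac{\varkappa}{2}\Lp$, and put $\varrho_{s}:=\e^{sL}\varrho$ for a density matrix $\varrho$. Suppose that $\varrho_{1}\psi=0$. The function $s\mapsto\langle\psi,\varrho_{s}\psi\rangle$ is non--negative on $[0,\infty)$ and vanishes at $s=1$. So its derivative vanishes there:
\[
0=\langle\psi,(L\varrho_{1})\psi\rangle=\sum_{V\in\V}\langle V^{\ast}\psi,\varrho_{1}V^{\ast}\psi\rangle .
\]
The other terms of $L\varrho_{1}$ drop out because they have $\varrho_{1}$ as their left or right factor. As $\varrho_{1}\geq0$, it follows that $\ker\varrho_{1}$ is invariant under all $V^{\ast}$. Since $\varrho_{1}\neq0$, (\ref{nosubspace}) gives $\ker\varrho_{1}=\{0\}$.

The least eigenvalue of $\varrho_{1}$ is thus a strictly positive continuous function of $(\varrho,\varkappa)$, which ranges over a compact set. Hence $\varrho_{1}\geq\frac{\delta}{d}\mathbf{1}$ for some fixed $\delta\in(0,1)$. Now write $X=\frac12\|X\|_{1}(\varrho-\varrho')$ with density matrices $\varrho,\varrho'$. Both $\varrho_{1}-\frac{\delta}{d}\mathbf{1}$ and $\varrho'_{1}-\frac{\delta}{d}\mathbf{1}$ are positive with trace $1-\delta$, so that
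\[
\|\e^{L}X\|_{1}\leq(1-\delta)\|X\|_{1}.
\]
The matrix $\e^{L}X$ is again traceless and self--adjoint, and we iterate $\lfloor\lambda^{2}t\rfloor$ times. The remaining factor $\e^{sL}$, $0\leq s<1$, does not increase the norm.
\end{proof}

\subsection{From the time--periodic master equation to the averaged dynamics}

\begin{theorem}[Averaging, uniformly in time]\label{averaging}
Let $a:=|\eta|\,\|\Lp\|/(2\varpi)$ and $M:=\|\LR\|+|\varkappa|\,\|\Lp\|$. For every density matrix $\rat$ and all $t\geq0$, the solution of (\ref{master}) satisfies
\begin{equation}\label{bound}
\|P_{\D}\rho(t)-P_{\D}\e^{t\Lambda}\rat\|_{1}
\leq\|\e^{-t\Lat}\rho(t)-\e^{t\Lambda}\rat\|_{1}
\leq a\Big(1+\frac{2M}{\delta}\Big).
\end{equation}
The right--hand side is at most $C\lambda^{2}$.
\end{theorem}

\begin{proof}
The first inequality follows from $P_{\D}\e^{-t\Lat}=P_{\D}$, and the last assertion from Assumption \ref{moderate}. For the second inequality, define the density matrices $\sigma(t):=\e^{-t\Lat}\rho(t)$ and the maps
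\begin{align*}
\Lp(t)&:=\e^{-t\Lat}\Lp\e^{t\Lat}=-i[\e^{i\varpi t}h+\e^{-i\varpi t}h^{\ast},\,\cdot\,],\\
S(t)&:=\frac{\eta}{2\varpi}\sin(\varpi t)\,\Lp(t).
\end{align*}
Since $\e^{t\Lat}$ is an isometry, $\|\Lp(t)\|=\|\Lp\|$ and $\|S(t)\|\leq a$. The derivative of $\sin(\varpi t)\e^{\pm i\varpi t}$ is $\varpi(2\cos(\varpi t)\e^{\pm i\varpi t}-1)$. Together with (\ref{blocks}), this gives
\begin{equation}\label{frame}
\e^{-t\Lat}(\mathfrak{L}_{t}-\Lat)\e^{t\Lat}=\lambda^{2}\LR+\eta\cos(\varpi t)\Lp(t)=\Lambda+\dot S(t).
\end{equation}
Hence $\dot\sigma=(\Lambda+\dot S)\sigma$, which we rewrite as
\[
\frac{d}{dt}(\sigma-S\sigma)=\Lambda(\sigma-S\sigma)+Z,\qquad Z:=\Lambda S\sigma-S\dot\sigma .
\]
As $S(0)=0$, variation of constants yields
\begin{equation}\label{duhamel}
\sigma(t)-\e^{t\Lambda}\rat=S(t)\sigma(t)+\int_{0}^{t}\e^{(t-s)\Lambda}Z(s)\,\mathrm{d}s .
\end{equation}
Both $\Lambda$ and $S$ send self--adjoint matrices to traceless self--adjoint ones, so Lemma \ref{contraction} applies to $Z(s)$. Moreover, $\|\Lambda\|\leq M\lambda^{2}$ and, by (\ref{frame}), $\|\dot\sigma\|_{1}\leq M\lambda^{2}$. Thus $\|Z\|_{1}\leq2aM\lambda^{2}$, and the trace norm of (\ref{duhamel}) is at most
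\[
a+2aM\lambda^{2}\int_{0}^{\infty}(1-\delta)^{\lfloor\lambda^{2}s\rfloor}\,\mathrm{d}s=a+\frac{2aM}{\delta}. \qedhere
\]
\end{proof}

This contains \cite[Corollary 4.5]{BPW}, with $\varepsilon=0$.

\subsection{The quasi--stationary state}

\begin{theorem}[Populations at large times]\label{main}
\mbox{}\newline
\emph{(i)} There is exactly one density matrix $\tilde\rho_{\infty}$ with $\Lambda\tilde\rho_{\infty}=0$. It belongs to $\D\oplus\Off$ and spans $\ker\Lambda$.
\newline
\emph{(ii)} Let $\rho_{\infty}:=P_{\D}\tilde\rho_{\infty}$. For every density matrix $\rat$ and all $t\geq0$,
\[
\|P_{\D}\rho(t)-\rho_{\infty}\|_{1}\leq a\Big(1+\frac{2M}{\delta}\Big)+2(1-\delta)^{\lfloor\lambda^{2}t\rfloor}.
\]
In particular,
\[
\limsup_{t\to\infty}\|P_{\D}\rho(t)-\rho_{\infty}\|_{1}\leq C\lambda^{2}.
\]
\end{theorem}

\begin{proof}
(i) By (\ref{swap}) and (\ref{blocks}), $\Lambda$ preserves $\D\oplus\Off$. The density matrices $\e^{t\Lambda}(\mathbf{1}/d)$ therefore have an accumulation point $\tilde\rho_{\infty}\in\D\oplus\Off$ as $t\to\infty$, which is a density matrix. By Lemma \ref{contraction},
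\[
\Lambda\e^{t\Lambda}(\mathbf{1}/d)=\e^{t\Lambda}\Lambda(\mathbf{1}/d)\longrightarrow0,
\]
so $\Lambda\tilde\rho_{\infty}=0$. If $X=X^{\ast}\in\ker\Lambda$, then $X-\Tr(X)\tilde\rho_{\infty}$ is traceless, self--adjoint and fixed by $\e^{t\Lambda}$. It vanishes by the same lemma. Finally, $\ker\Lambda$ is spanned by its self--adjoint elements, because $\Lambda(X^{\ast})=(\Lambda X)^{\ast}$.

(ii) Apply Lemma \ref{contraction} to $\rat-\tilde\rho_{\infty}$, whose trace norm is at most $2$, and add (\ref{bound}).
\end{proof}

\subsection{The balance condition and the pre--master equation}

It remains to eliminate the coherences. This step is the same in substance as in \cite{BPW}, with the Feshbach map written out as the solution of a system of two equations. By (\ref{swap}) and (\ref{blocks}), for $x\in\D$ and $y\in\Off$,
\begin{equation}\label{system}
\Lambda(x+y)=\underbrace{\lambda^{2}\LR x+\tfrac{\eta}{2}\Lp y}_{\in\,\D}\;+\;\underbrace{\lambda^{2}\LR y+\tfrac{\eta}{2}\Lp x}_{\in\,\Off}.
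\end{equation}
The space $\Off$ is spanned by traceless self--adjoint matrices. By Lemma \ref{contraction} with $\eta=0$, $\e^{s\LR}$ decays exponentially on it. So $\LR|_{\Off}$ is invertible, and the operator of stimulated transitions of \cite{BPW},
\[
\BpR:=-\Lp(\LR|_{\Off})^{-1}\Lp P_{\D}=\int_{0}^{\infty}\Lp\e^{s\LR}\Lp P_{\D}\,\mathrm{d}s,
\]
is well--defined.

\begin{theorem}[The balance condition determines $\rho_{\infty}$]\label{balance}
The density matrix $\rho_{\infty}$ is the only $x\in\D$ of trace one such that
\begin{equation}\label{balanceeq}
\LR x+\frac{\eta^{2}}{4\lambda^{4}}\BpR\,x=0 .
\end{equation}
\end{theorem}

\begin{proof}
The $\Off$--component of (\ref{system}) vanishes if and only if
\[
y=-\frac{\eta}{2\lambda^{2}}(\LR|_{\Off})^{-1}\Lp x .
\]
For this $y$, the $\D$--component is $\lambda^{2}$ times the left--hand side of (\ref{balanceeq}). Thus $x$ solves (\ref{balanceeq}) exactly when $x+y\in\ker\Lambda$ for some $y\in\Off$. By Theorem \ref{main} (i), this means $x\in\mathbb{C}\rho_{\infty}$.
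\end{proof}

\begin{theorem}[Closed equation for the populations]\label{premaster}
If $\rat\in\D$, then $\rho_{\D}(t):=P_{\D}\e^{t\Lambda}\rat$ solves the pre--master equation
\[
\dot\rho_{\D}(t)=\lambda^{2}\LR\rho_{\D}(t)+\frac{\eta^{2}}{4\lambda^{2}}\int_{0}^{\lambda^{2}t}\Lp\e^{s\LR}\Lp\,\rho_{\D}(t-\lambda^{-2}s)\,\mathrm{d}s .
\]
\end{theorem}

\begin{proof}
Write $\e^{t\Lambda}\rat=\rho_{\D}(t)+y(t)$ with $y(t)\in\Off$. By (\ref{system}), $\dot y=\lambda^{2}\LR y+\frac{\eta}{2}\Lp\rho_{\D}$. Since $y(0)=0$,
\[
y(t)=\frac{\eta}{2\lambda^{2}}\int_{0}^{\lambda^{2}t}\e^{s\LR}\Lp\,\rho_{\D}(t-\lambda^{-2}s)\,\mathrm{d}s .
\]
Insert this into $\dot\rho_{\D}=\lambda^{2}\LR\rho_{\D}+\frac{\eta}{2}\Lp y$.
\end{proof}

\section{Appendix}\label{appendix}

\subsection{The averaged generator and the Howland operator}

In \cite{BPW} the averaged generator is defined through the Howland operator $G:=-\frac{d}{dt}+\mathfrak{L}_{t}$. This acts on $2\pi\varpi^{-1}$--periodic matrix--valued functions, with scalar product the time average of $\Tr(f(t)^{\ast}g(t))$. One compresses $G$ to the kernel of $-\frac{d}{dt}+\Lat$ and removes the oscillating phases. Part (i) of \cite[Theorem 4.6]{BPW} says that the result is $\Lambda|_{\D\oplus\Off}$. This also follows from (\ref{frame}).

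Indeed, the kernel consists of those functions $f_{X}(t):=\e^{t\Lat}X$ which are $2\pi\varpi^{-1}$--periodic. We have $E_{j}-E_{k}\in\varpi\mathbb{Z}$ exactly when $j=k$ or $\{j,k\}=\{1,N\}$, so periodicity means $X\in\D\oplus\Off$. Removing the phases is the unitary map $f_{X}\mapsto X$. Since $S$ is periodic, for $X,Y\in\D\oplus\Off$,
\[
\langle f_{Y},Gf_{X}\rangle=\frac{\varpi}{2\pi}\int_{0}^{2\pi/\varpi}\Tr\big(Y^{\ast}(\Lambda+\dot S(t))X\big)\,\mathrm{d}t=\Tr(Y^{\ast}\Lambda X).
\]
As $\Lambda$ preserves $\D\oplus\Off$, this is the assertion.

\subsection{Strong optical pumps}

It is remarked in \cite[Section 2.7]{BPW} that a version of the approximation survives for $\lambda^{2}\ll|\eta|\ll|\lambda|$. To cover this regime we need $\delta$ to be independent of $\varkappa_{0}$. Such uniformity is a special case of the results of \cite{WMT}. We add a direct proof with an explicit constant, for which we claim no priority. It rests on a fact familiar in quantum control \cite{STK}: the Hamiltonian drops out of the equations of motion for the eigenvalues of a density matrix. Let
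\[
\Gamma:=\sum_{V\in\V}\Tr(V^{\ast}V),\qquad
\gamma:=\min_{P}\sum_{V\in\V}\Tr\big(PV(\mathbf{1}-P)V^{\ast}\big),
\]
where $P$ runs over the compact set of orthogonal projections other than $0$ and $\mathbf{1}$. The last trace is the squared Hilbert--Schmidt norm of $(\mathbf{1}-P)V^{\ast}P$. Hence $\gamma>0$ by (\ref{nosubspace}).

\begin{lemma}[Contraction at any pump strength]
Under Assumption \ref{irreducible} alone, Lemma \ref{contraction} holds for all real $\lambda\neq0$ and $\eta$ with
\[
\delta=d\,\e^{-\gamma-\Gamma}\frac{\gamma^{d-1}}{(d-1)!}.
\]
\end{lemma}

\begin{proof}
Keep the notation of the proof of Lemma \ref{contraction}, and let $u_{k}(s)$ be the sum of the $k$ smallest eigenvalues of $\varrho_{s}$. By Ky Fan's principle, $u_{k}(s)$ is the minimum of $\Tr(P\varrho_{s})$ over orthogonal projections $P$ of rank $k$. In particular, $u_{k}$ is Lipschitz.

Let $k<d$, let $s>0$ be a point of differentiability of $u_{k}$, and let $P$ project onto eigenvectors of $\varrho_{s}$ for its $k$ smallest eigenvalues. The function $r\mapsto\Tr(P\varrho_{r})-u_{k}(r)$ is non--negative and vanishes at $s$, so $\dot u_{k}(s)=\Tr(P\,L\varrho_{s})$. The commutators in $L$ do not contribute, because $[P,\varrho_{s}]=0$. Using $\varrho_{s}\geq(u_{k+1}-u_{k})(\mathbf{1}-P)$ and $0\leq P\varrho_{s}\leq u_{k}\mathbf{1}$, we get
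\[
\dot u_{k}=\sum_{V\in\V}\big(\Tr(PV\varrho_{s}V^{\ast})-\Tr(V^{\ast}VP\varrho_{s})\big)\geq\gamma(u_{k+1}-u_{k})-\Gamma u_{k}.
\]
So $v_{k}(s):=\e^{(\gamma+\Gamma)s}u_{k}(s)$ satisfies $\dot v_{k}\geq\gamma v_{k+1}$ almost everywhere, while $v_{k}(0)\geq0$ and $v_{d}(s)>1$ for $s>0$. Integrating $d-1$ times gives $v_{1}(1)>\gamma^{d-1}/(d-1)!$. Thus $\varrho_{1}>\frac{\delta}{d}\mathbf{1}$, which also shows $\delta<1$. The rest of the proof of Lemma \ref{contraction} is unchanged.
\end{proof}

Consequently, Theorems \ref{averaging}--\ref{premaster} hold without Assumption \ref{moderate}, provided $C\lambda^{2}$ is replaced by $C(|\eta|+\eta^{2}/\lambda^{2})$. This error is small whenever $|\eta|\ll|\lambda|\leq1$.

\end{document}
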